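\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Finite volume corrections, one particle at a time]
{Finite volume corrections in the canonical ensemble, one particle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a dilute classical gas of $N$ particles in a cube $\La$, with a stable pair potential of finite range. We give a short proof of the estimates of Pulvirenti and Tsagkarogiannis for the finite volume corrections to its free energy. Apart from the explicit Stirling term, the error is $O(1/|\La|)$ for periodic boundary conditions and $O(|\partial\La|/|\La|)$ for zero or general ones. No polymer expansion is used. The ratios of consecutive partition functions obey a recursion which is a perturbation of the equation of state, and one contraction estimate compares the two. The recursion also gives the decay of the truncated two-point function.
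\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic free energy is a limit, whereas simulations and coarse-graining arguments deal with a fixed number of particles in a finite box. One therefore wants to know how fast the limit is reached. Expansions of the error in powers of $1/N$ go back at least to Lebowitz and Percus \cite{LPe}. For a continuous gas at low density, Pulvirenti and Tsagkarogiannis \cite{PT2} proved that the correction due to the interaction is at most of the order of the inverse volume on a torus, and of the surface over the volume in a box with walls.

Their proof starts from the canonical cluster expansion of \cite{PT1}, whose polymers are sets of particle labels. It needs a second expansion, over rooted and coloured polymers, to isolate the boundary, and then a resummation of the clusters that disappear in the limit. The convergence condition for the canonical expansion was improved in \cite{MP,S}. For the boundary estimate, the recent paper \cite{S} refers back to the argument of \cite{PT2}.

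In this paper we do not expand the logarithm of the partition function $Z_N$. We write it as a telescoping sum and estimate each ratio $Z_{n-1}/Z_n$, $n\le N$, from a finite recursion. The recursion is classical: it is the relation between moments and cumulants. The use of these ratios as activities in the canonical ensemble goes back to Bogolyubov, Petrina and Khatset \cite{BPK}, who worked with equations for the correlation functions. Our contribution is the observation that the scalar recursion is a contraction around the equation of state, and that this alone gives the finite volume corrections.

We use two classical facts. One is the tree-graph inequality, in the same form as in \cite{PT2}. The other is Mayer's formal identity between connected and $2$-connected graphs, which serves only to identify the limit. No result of \cite{PT1,PT2} is used. As in \cite{PT2}, we do not try to optimize the range of densities.

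The paper is organized as follows. Section \ref{sec:model} contains the model and the results. In Section \ref{sec:mayer} we collect what is needed about Mayer's coefficients and derive the recursion. The contraction estimate is in Section \ref{sec:ratios}, which completes the proof for periodic and zero boundary conditions. The last two sections are independent complements on general boundary conditions and on correlations.

\section{The model and the results}\label{sec:model}

Let $\La=\La(\ell):=(-\frac\ell2,\frac\ell2]^d$, so that $|\La|=\ell^d$ and $|\partial\La|=2d\ell^{d-1}$. The pair potential $V:\R^d\to\R\cup\{\infty\}$ is measurable and even, vanishes for $|q|>R$, and is stable: for some $B\ge0$,
\begin{equation}\label{stab}
\sum_{1\le i<j\le n}V(q_i-q_j)\ge-Bn\qquad\text{for all $n$ and all }q_1,\dots,q_n.
\end{equation}
In particular $V\ge-2B$, and $C(\beta,R):=\int_{\R^d}|e^{-\beta V(q)}-1|\,dq$ is finite. The canonical partition function and its interacting part are defined by
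\[
Z_{\beta,\La,N}:=\frac1{N!}\int_{\La^N}e^{-\beta H_\La(\mathbf q)}\,dq_1\cdots dq_N
=:\frac{|\La|^N}{N!}\,Z^{int}_{\beta,\La,N}.
\]
We consider three Hamiltonians, and mark $Z$ with a superscript when the choice matters.
\begin{itemize}
\item \emph{Zero boundary conditions} ($Z^0$): $H_\La=\sum_{i<j}V(q_i-q_j)$.
\item \emph{Periodic boundary conditions} ($Z^{per}$): the same, with $V$ replaced by $V^{per}(q):=\sum_{n\in\{-1,0,1\}^d}V(q+n\ell)$.
\item \emph{General boundary conditions} ($Z^W$): $H_\La=\sum_{i<j}V(q_i-q_j)+\sum_iW(q_i)$, where $W:\La\to[-K,\infty]$ is measurable and vanishes at distance more than $R$ from $\La^c$. This covers the field of any configuration outside $\La$ with a bounded number of particles per unit cube.
\end{itemize}

The infinite volume free energy is given by Mayer's series
\begin{equation}\label{f}
\beta f_\beta(\rho):=\rho(\log\rho-1)-\sum_{n\ge1}\frac{\beta_n}{n+1}\rho^{n+1},
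\end{equation}
with
\[
\beta_n:=\frac1{n!}\sum_{g\in\mathcal B_{n+1}}\int_{\R^{dn}}\prod_{\{i,j\}\in E(g)}f_{i,j}\;dq_1\cdots dq_n,\qquad q_0:=0.
\]
Here $f_{i,j}:=e^{-\beta V(q_i-q_j)}-1$, and $\mathcal B_{n+1}$ is the set of $2$-connected graphs on $\{0,\dots,n\}$, a single edge counting as $2$-connected. We take \eqref{f} as a definition. That it is the limit of $-\frac1{|\La|}\log Z_{\beta,\La,N}$ is a consequence of the theorem.

\begin{theorem}\label{main}
Let $c_0':=\frac1{16}e^{-4\beta B-1}$ and let $\rho>0$ satisfy $\rho\,C(\beta,R)<c_0'$. Then the series \eqref{f} converges, and there are constants $\tilde C(\rho),\hat C(\rho)$ such that, for all $N$ and $\La$ with $N/|\La|=\rho$,
\begin{align}
\Big|\frac1{|\La|}\log Z^{per}_{\beta,\La,N}+\beta f_\beta(\rho)+\frac{\log\sqrt{2\pi N}}{|\La|}\Big|&\le\tilde C(\rho)\frac1{|\La|},\label{per}\\
\Big|\frac1{|\La|}\log Z^{0}_{\beta,\La,N}+\beta f_\beta(\rho)+\frac{\log\sqrt{2\pi N}}{|\La|}\Big|&\le\hat C(\rho)\frac{|\partial\La|}{|\La|}.\label{zero}
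\end{align}
For $d\ge2$ the term $\log\sqrt{2\pi N}/|\La|$ can be omitted from \eqref{zero}. The bound \eqref{zero} also holds for $Z^W_{\beta,\La,N}$ when $\ell\ge\ell_0(\rho)$, with $\hat C$ depending also on $K$.
\end{theorem}

\begin{remark}
This is Theorem 2.1 of \cite{PT2}, with two necessary corrections to the statement in its arXiv version. First, $\beta f_\beta$ is printed there with the opposite sign. Second, the term $\log\sqrt{2\pi N}/|\La|$ appears in the proof (\cite[Section 3.2]{PT2}) but not in the statement. It comes from the factor $1/N!$ and is present already for $V=0$. Indeed, Theorem \ref{main} shows that without it \eqref{per} is false for every potential, and so is \eqref{zero} when $d=1$. For $Z^{int}$ there is no such term; see Proposition \ref{key}.

General boundary conditions are mentioned but not defined in \cite{PT2}. Some restrictions on them are needed: outside particles piled up in an attractive well make $Z^W$ arbitrarily large, and outside hard cores can block a small box completely.
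\end{remark}

The method also gives the second result of \cite{PT2} (Theorem 2.5 there), which concerns the labelled correlation functions
\[
\rho^{(m),lab}_{\La,N}(q_1,\dots,q_m):=\frac1{Z^{int}_{\beta,\La,N}}\int_{\La^{N-m}}e^{-\beta H_\La(\mathbf q)}\,\frac{dq_{m+1}}{|\La|}\cdots\frac{dq_N}{|\La|}.
\]

\begin{theorem}\label{corr}
Let $N\ge2$, $\rho=N/|\La|$ and $\rho\,C(\beta,R)<c_0'$. Take zero boundary conditions, or periodic ones with $\ell>2R$ and distances measured on the torus. Then $\rho^{(1),lab}_{\La,N}\le3$ and
\[
\big|\rho^{(2),lab}_{\La,N}(x,y)-\rho^{(1),lab}_{\La,N}(x)\rho^{(1),lab}_{\La,N}(y)\big|
\le C_2\frac{C(\beta,R)}{|\La|}+C_3e^{-|x-y|/R},
\]
where $C_2$ and $C_3$ depend only on $\beta B$.
\end{theorem}

\section{Mayer's coefficients and strategy of proof of Theorem \ref{main}}\label{sec:mayer}

In this section and the next the boundary conditions are zero or periodic. We set
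\[
\kappa:=e^{4\beta B+1}C(\beta,R),\qquad\text{so that the hypothesis reads}\qquad 2\rho\kappa<\tfrac18 .
\]

In the periodic case we assume $\ell>2R$; smaller boxes are treated at the end of Section \ref{sec:ratios}. Then at most one term of $V^{per}$ is nonzero, so $\int_\La|e^{-\beta V^{per}(q-q')}-1|\,dq=C(\beta,R)$ for all $q'\in\La$. Moreover $V^{per}$ satisfies \eqref{stab} with the same $B$. Indeed, if $n$ points have finite periodic energy $H$, a cubic array of $m^d$ periodic copies of them has energy $m^dH+O(m^{d-1})\ge-Bm^dn$, and we let $m\to\infty$.

\subsection{Cluster integrals}
Let $\varphi(q_0,\dots,q_k):=\sum_g\prod_{\{i,j\}\in E(g)}f_{i,j}$, the sum being over the connected graphs on $\{0,\dots,k\}$. The tree-graph inequality (\cite{P}; see \cite[Proposition 6.1(a)]{PU} for this form) states that for any pair interaction satisfying \eqref{stab},
\begin{equation}\label{tree}
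|\varphi(q_0,\dots,q_k)|\le e^{2\beta B(k+1)}\sum_{T}\prod_{\{i,j\}\in E(T)}|f_{i,j}|,
\end{equation}
where $T$ runs over the $(k+1)^{k-1}$ trees on $\{0,\dots,k\}$. Define
\begin{align*}
a_k&:=\frac1{k!}\int_{\R^{dk}}\varphi(0,q_1,\dots,q_k)\,dq_1\cdots dq_k,\\
a_k^\La(q_0)&:=\frac1{k!}\int_{\La^k}\varphi(q_0,q_1,\dots,q_k)\,dq_1\cdots dq_k,
\qquad a_k^\La:=\frac1{|\La|}\int_\La a_k^\La(q_0)\,dq_0 .
\end{align*}
In the periodic case the second line is computed with $V^{per}$. All three quantities equal $1$ for $k=0$. The box will enter our estimates only through $|\La|$ and the number
\[
\eps_\La:=\sum_{k\ge1}|a_k^\La-a_k|\,(2\rho)^k .
\]

\begin{lemma}\label{coeff}
We have $|a_k|\le\kappa^k$ and $|a_k^\La(q_0)|\le\kappa^k$. Moreover $\eps_\La\le R|\partial\La|/|\La|$ for zero boundary conditions, and $\eps_\La\le19e^{-\ell/R}$ for periodic ones.
\end{lemma}

\begin{proof}
Let $k\ge1$. Integrating each tree in \eqref{tree} from its leaves gives at most $C(\beta,R)^k$. Since $(k+1)^{k-1}/k!\le e^k$ and $k+1\le2k$, the first claim follows.

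Suppose that $\operatorname{dist}(q_0,\La^c)>(k+1)R$. Following the edges of a connected graph from $q_0$, we see that only configurations within distance $kR$ of $q_0$ contribute to $a_k^\La(q_0)$, and likewise to the integral over $\R^{dk}$. Such configurations lie in $\La$ and interact with no periodic image. Hence $a_k^\La(q_0)=a_k$.

The remaining points $q_0$ fill a volume at most $(k+1)R|\partial\La|$. So for zero boundary conditions
\[
\eps_\La\le\frac{R|\partial\La|}{|\La|}\sum_{k\ge1}2(k+1)8^{-k}\le\frac{R|\partial\La|}{|\La|}.
\]
On the torus $a_k^\La=a_k^\La(0)$ by translation invariance, and this equals $a_k$ when $k+1<\ell/(2R)$. So $\eps_\La\le2\sum_{k+1\ge\ell/(2R)}8^{-k}\le19e^{-\ell/R}$.
\end{proof}

\subsection{The equation of state}
Let $A(z):=\sum_{k\ge0}a_kz^k$. Mayer's identity (\cite{MM}; see \cite[Theorem 1.3 and Section 2]{L}) is the equality of formal power series
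\begin{equation}\label{mayer}
A(z)=\exp\Big\{\sum_{n\ge1}\beta_n\big(zA(z)\big)^n\Big\}.
\end{equation}
We recall why it holds. By translation invariance, the integral attached to a connected graph is the product of those attached to its blocks, that is, its maximal $2$-connected subgraphs. A connected graph rooted at $0$ is an unordered family of blocks through $0$, with a rooted connected graph hanging from each of their other vertices. In exponential generating functions, each such vertex contributes $zA(z)$, a block with $n$ such vertices contributes $\beta_n(zA(z))^n$, and the unordered family gives the exponential.

We need to solve the equation of state $zA(z)=t$ for densities $t\le\rho$, as in the classical theory of the virial series \cite{LP}.

\begin{lemma}\label{eos}
There are functions $z:[0,\rho]\to[0,2\rho]$ and $r:[0,\rho]\to[\frac12,\infty)$ such that $|z(t)-z(s)|\le2|t-s|$ and
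\begin{equation}\label{bulk}
r(t)=\sum_{k\ge0}a_kz(t)^k,\qquad z(t)=\frac t{r(t)}.
\end{equation}
Moreover $\log r(t)=\sum_{n\ge1}\beta_nt^n$, and this series converges for $|t|<\frac32\rho$.
\end{lemma}

\begin{proof}
On the complex disc $|z|\le2\rho$ we have $|A(z)-1|\le\frac17$, and the derivative of $z(A(z)-1)$ is bounded by $\sum_{k\ge1}(k+1)8^{-k}<\frac12$. So for $|t|<\frac32\rho$ the map $z\mapsto t-z(A(z)-1)$ is a $\frac12$-contraction of the disc into itself. Its fixed point $z(t)$ is $2$-Lipschitz and holomorphic in $t$, is real for real $t$, and solves $zA(z)=t$. Put $r(t):=A(z(t))$. Then $|r(t)-1|\le\frac17$, so $\log r(t)$ is holomorphic for $|t|<\frac32\rho$. By \eqref{mayer} its Taylor series is $\sum_n\beta_nt^n$.
\end{proof}

\subsection{Strategy of the proof}
Keep $\La$ fixed and write $Z_n:=Z_{\beta,\La,n}$ for $1\le n\le N$, and $Z_0:=1$. Expand $e^{-\beta H_\La}=\prod_{i<j}(1+f_{i,j})$ as a sum over graphs and single out the connected component of the first particle. If it contains $k$ other particles, these can be chosen in $\binom{n-1}k$ ways, and the component integrates to $k!\,|\La|a_k^\La$. The graphs on the remaining particles sum to $(n-1-k)!\,Z_{n-1-k}$. Therefore
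\begin{equation}\label{rec0}
nZ_n=|\La|\sum_{k=0}^{n-1}a_k^\La Z_{n-1-k}.
\end{equation}
Introduce the ratios
\[
z_n:=\frac{Z_{n-1}}{Z_n},\qquad r_n:=\frac{nZ_n}{|\La|Z_{n-1}}=\frac{Z^{int}_{\beta,\La,n}}{Z^{int}_{\beta,\La,n-1}},
\]
and let $z_n:=0$ for $n\le0$. Dividing \eqref{rec0} by $|\La|Z_{n-1}$ we get
\begin{equation}\label{rec}
r_n=\sum_{k\ge0}a_k^\La\,z_{n-1}\cdots z_{n-k},\qquad z_n=\frac{n/|\La|}{r_n}.
\end{equation}
These ratios are well defined, and
\begin{equation}\label{apriori}
r_n\ge\tfrac12,\qquad 0<z_n\le2\rho\qquad(1\le n\le N).
\end{equation}
Indeed, if this holds for all smaller indices, then $r_n\ge1-\sum_{k\ge1}8^{-k}>\frac12$. Hence $Z_n>0$ and $z_n\le2n/|\La|\le2\rho$.

The system \eqref{rec} is the system \eqref{bulk} at $t=n/|\La|$, except that $a_k$ is replaced by $a_k^\La$ and the factors $z$ are taken at slightly earlier indices. We show next that these two changes cost $O(\eps_\La)$ and $O(1/|\La|)$ respectively. Summing $\log r_n$ over $n\le N$ then gives the theorem.

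\section{Estimate for the ratios}\label{sec:ratios}

\begin{prop}\label{key}
For zero boundary conditions, and for periodic ones with $\ell>2R$,
\[
\Big|\log Z^{int}_{\beta,\La,N}-|\La|\sum_{n\ge1}\frac{\beta_n}{n+1}\rho^{n+1}\Big|\le1+4N\eps_\La .
\]
\end{prop}

\begin{proof}
Consider the finite number
\[
D:=\sup_{0<t\le\rho}\big|r_{\lceil t|\La|\rceil}-r(t)\big|.
\]
Since $r_m$ and $r(t)$ are at least $\frac12$, the second equations in \eqref{bulk} and \eqref{rec} give
\[
\big|z_m-z(m/|\La|)\big|\le4\rho D\qquad(0\le m\le N).
\]
Fix $t\in(0,\rho]$ and let $n=\lceil t|\La|\rceil$. For $j\ge1$, the index $m=\max(n-j,0)$ satisfies $0\le t-m/|\La|\le j/|\La|$. As $z(\cdot)$ is $2$-Lipschitz,
\[
|z_{n-j}-z(t)|\le4\rho D+\frac{2j}{|\La|}.
\]
Now subtract the first equations in \eqref{bulk} and \eqref{rec}. Replacing $a_k^\La$ by $a_k$ costs at most $\eps_\La$. We then replace the factors $z_{n-j}$ by $z(t)$ one at a time. All of them lie in $[0,2\rho]$, so
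\begin{align*}
|r_n-r(t)|&\le\eps_\La+\sum_{k\ge1}\kappa^k\,k(2\rho)^{k-1}\Big(4\rho D+\frac{2k}{|\La|}\Big)\\
&\le\eps_\La+2D\sum_{k\ge1}k8^{-k}+\frac{2\kappa}{|\La|}\sum_{k\ge1}k^28^{1-k}
\le\eps_\La+\frac D2+\frac{4\kappa}{|\La|},
\end{align*}
the last two sums being $\frac8{49}$ and $\frac{576}{343}$. Taking the supremum over $t$ gives
\[
D\le2\eps_\La+\frac{8\kappa}{|\La|}.
\]
Finally, by telescoping and by Lemma \ref{eos},
\begin{gather*}
\log Z^{int}_{\beta,\La,N}=\sum_{n=1}^N\log r_n=|\La|\int_0^\rho\log r_{\lceil t|\La|\rceil}\,dt,\\
|\La|\sum_{n\ge1}\frac{\beta_n}{n+1}\rho^{n+1}=|\La|\int_0^\rho\log r(t)\,dt.
\end{gather*}
The logarithm is $2$-Lipschitz on $[\frac12,\infty)$. Hence the two lines differ by at most $2ND\le4N\eps_\La+16\rho\kappa\le4N\eps_\La+1$.
\end{proof}

\begin{proof}[Proof of \eqref{per} and \eqref{zero}]
By Stirling's formula,
\[
\Big|\log\frac{|\La|^N}{N!}+|\La|\rho(\log\rho-1)+\log\sqrt{2\pi N}\Big|\le\frac1{12N}.
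\]
Combine this with Proposition \ref{key} and Lemma \ref{coeff}. Since $\ell^de^{-\ell/R}\le d!\,R^d$, we obtain
\begin{multline}\label{explicit}
\big|\log Z_{\beta,\La,N}+|\La|\beta f_\beta(\rho)+\log\sqrt{2\pi N}\big|\\
\le\begin{cases}2+76\,d!\,\rho R^d&\text{(periodic, $\ell>2R$)},\\
2+4\rho R|\partial\La|&\text{(zero)}.\end{cases}
\end{multline}
Now $|\partial\La|=2d(N/\rho)^{(d-1)/d}$ with $N\ge1$. So a $\rho$-dependent multiple of $|\partial\La|$ bounds the constant $2$ and, if $d\ge2$, also $\log\sqrt{2\pi N}$.

At fixed $\rho$ only finitely many periodic boxes have $\ell\le2R$. They are absorbed into $\tilde C(\rho)$ provided that $Z^{per}_{\beta,\La,N}>0$. This holds because each particle excludes a volume at most $|\{V=\infty\}|\le C(\beta,R)$, and $NC(\beta,R)<|\La|$.
\end{proof}

\section{General boundary conditions}

We prove the last assertion of Theorem \ref{main} by comparison with zero boundary conditions. Let $S$ be the set of points of $\La$ within distance $R$ of $\La^c$, so that $|S|\le R|\partial\La|$.

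\emph{Lower bound.} Confining the particles to $\La':=\La(\ell-2R)$ gives $Z^W_{\beta,\La,N}\ge Z^0_{\beta,\La',N}$. Fix $\bar\rho>\rho$ with $\bar\rho\,C(\beta,R)<c_0'$, and take $\ell$ so large that $\rho':=N/|\La'|\le\bar\rho$. Then \eqref{explicit} applies in $\La'$. The derivative of $v\mapsto vf_\beta(N/v)$ is $f_\beta(u)-uf_\beta'(u)$ at $u=N/v$, and this is bounded for $u\in[\rho,\bar\rho]$. Hence $|\La'|f_\beta(\rho')=|\La|f_\beta(\rho)+O(|S|)$, which gives the lower bound.

\emph{Upper bound.} We use the standard Kirkwood--Salsburg bound \cite{BPK,R}, whose proof we recall. For zero boundary conditions and $0\le m\le n\le N$, let
\[
\rho_n(q_1,\dots,q_m):=\frac1{(n-m)!\,Z_n}\int_{\La^{n-m}}e^{-\beta H_\La}\,dq_{m+1}\cdots dq_n,
\]
which is $1$ for $m=0$. We claim that $\rho_n(q_1,\dots,q_m)\le\xi^m$, where $\xi:=2\rho e^{2\beta B+1}$. Let $m\ge1$. By \eqref{stab} we may relabel the points so that $U:=\sum_{j=2}^mV(q_1-q_j)\ge-2B$. Expanding $\prod_{j>m}(1+f_{1,j})$ gives
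\begin{multline*}
\rho_n(q_1,\dots,q_m)\\
=z_ne^{-\beta U}\sum_{k=0}^{n-m}\frac1{k!}\int_{\La^k}\rho_{n-1}(q_2,\dots,q_{m+k})\prod_{j=m+1}^{m+k}f_{1,j}\,dq_j .
\end{multline*}
By \eqref{apriori} and induction on $n$, this is at most $2\rho e^{2\beta B}\xi^{m-1}e^{\xi C(\beta,R)}$. Since $\xi C(\beta,R)\le2\rho\kappa<1$, the claim follows. Finally $e^{-\beta W}\le1+e^{\beta K}\mathbf 1_S$, so
\[
\frac{Z^W_{\beta,\La,N}}{Z^0_{\beta,\La,N}}\le\sum_{m=0}^N\frac{e^{\beta Km}}{m!}\int_{S^m}\rho_N(q_1,\dots,q_m)\,dq_1\cdots dq_m\le\exp\big(\xi e^{\beta K}R|\partial\La|\big).
\]
Together with \eqref{zero}, this completes the proof of Theorem \ref{main}.\qed

\section{Correlations}

\begin{proof}[Proof of Theorem \ref{corr}]
Put $P_n^k:=z_nz_{n-1}\cdots z_{n-k+1}$, with $P_n^0:=1$, and
\[
a_k^\La(x,y):=\frac1{k!}\int_{\La^k}\varphi(x,y,q_1,\dots,q_k)\,dq_1\cdots dq_k.
\]
Singling out the components of $x$ and $y$, as in \eqref{rec0}, gives
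\begin{align}
\rho^{(1),lab}_{\La,N}(x)&=\frac1{r_N}\sum_{k\ge0}a_k^\La(x)P_{N-1}^k,\label{one}\\
\rho^{(2),lab}_{\La,N}(x,y)&=\frac1{r_Nr_{N-1}}\Big[\sum_{k\ge0}a_k^\La(x,y)P_{N-2}^k+\sum_{k,l\ge0}a_k^\La(x)a_l^\La(y)P_{N-2}^{k+l}\Big].\label{two}
\end{align}
By \eqref{apriori} and Lemma \ref{coeff}, \eqref{one} is at most $2\cdot\frac87<3$.

To bound $a_k^\La(x,y)$ we use \eqref{tree}. In each of the $(k+2)^k\le k!\,e^{k+2}$ trees, estimate one edge of the path from $x$ to $y$ by $|f_{i,j}|\le e^{2\beta B}$ and integrate the others. This gives $|a_k^\La(x,y)|\le e^{6\beta B+2}\kappa^k$. Also $a_k^\La(x,y)=0$ unless $(k+1)R\ge|x-y|$. So the first sum in \eqref{two} contributes at most
\[
4e^{6\beta B+2}\sum_{k+1\ge|x-y|/R}8^{-k}\le C_3e^{-|x-y|/R}.
\]

For the second sum, let $\delta:=\max_{n\le N}|z_n-z_{n-1}|$. For $2\le n\le N$, \eqref{rec} gives $|r_n-r_{n-1}|\le\kappa\delta\sum_kk8^{1-k}\le2\kappa\delta$, and then
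\[
|z_n-z_{n-1}|\le\frac2{|\La|}+4\rho|r_n-r_{n-1}|\le\frac2{|\La|}+\frac\delta2 .
\]
As $z_1=1/|\La|$, we conclude that $\delta\le4/|\La|$ and $|r_N-r_{N-1}|\le8\kappa/|\La|$. Comparing factor by factor, for $k+l\ge1$ we also have
\[
\big|P_{N-2}^{k+l}-P_{N-1}^kP_{N-1}^l\big|\le\big(k+l(k+1)\big)(2\rho)^{k+l-1}\delta .
\]
Multiplied by $\kappa^{k+l}$, these bounds sum to $O(\kappa\delta)$. Hence replacing $P_{N-2}^{k+l}$ by $P_{N-1}^kP_{N-1}^l$, and $r_{N-1}$ by $r_N$, changes the contribution of the second sum by at most an absolute constant times $\kappa/|\La|$. By \eqref{one}, what results is $\rho^{(1),lab}_{\La,N}(x)\rho^{(1),lab}_{\La,N}(y)$.
\end{proof}

\end{document}
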